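\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{problem}{Tautological Generation Problem}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\Psc}{P^{\mathrm{sc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
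\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\title{Tautological Generation for Moduli of Sheaves on Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markman proved that tautological classes generate the cohomology of a smooth projective moduli space of stable sheaves on a Poisson surface. We prove the same conclusion, with integer coefficients and in every rank, for sheaves of coprime rank and fiber degree on a relatively minimal elliptic surface that has a singular fiber and no multiple fibers. The geometric genus of the surface and the genus of the base are arbitrary. We also show that these moduli spaces have torsion-free cohomology and satisfy the Lefschetz standard conjecture. The proof replaces the Chern class formula for the diagonal by the statement that a certain Chern class is a unipotent correspondence.
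\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface, and let $M$ be a smooth projective moduli space of stable sheaves on $X$ with a universal sheaf $\cU$. The K\"unneth factors of $\cU$ are classes in the topological $K$-theory of $M$. Their Chern classes generate the \emph{tautological subring} $R(\cU)\subseteq H^*(M)$; see Section \ref{sec:taut}. After tensoring with $\Q$, this is the ring generated by the K\"unneth components of $\ch(\cU)$.

\begin{problem}
For which $X$ and $M$ does $R(\cU)=H^*(M)$ hold?
\end{problem}

\begin{convention}
The ground field is $\C$. Cohomology has integer coefficients unless other coefficients are displayed.
\end{convention}

The classical positive answers rest on a formula for the diagonal of $M\times M$ as a Chern class. That formula requires $\Ext^2(E,F)=0$ for distinct points $E,F$ of $M$, which typically fails once the canonical bundle is positive. Here we solve the problem for the moduli spaces of Friedman and Bridgeland on elliptic surfaces, under the following hypotheses:
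\begin{enumerate}
\item $\pi\colon X\to B$ is a relatively minimal elliptic fibration over a smooth projective curve of genus $g$, with at least one singular fiber and no multiple fibers. It need not have a section.
\item The rank $r\geq 1$ and the Chern classes $c_1,c_2$ are fixed, and $r$ is coprime to $d:=c_1\cdot f$, where $f$ is the class of a fiber.
\item $M$ is the moduli space of torsion-free sheaves with these invariants whose restriction to a general fiber is stable. We assume $M\neq\emptyset$.
\end{enumerate}
Then $M$ is the moduli space of stable sheaves for a polarization close to $f$. It is smooth, projective and fine (Theorem \ref{thm:FB}). Unless $X$ is rational or a K3 surface, it has Kodaira dimension one.

\begin{thm}\label{thm:main}
Assume \textup{(1)--(3)}. Then $H^*(M)$ is torsion-free, and $R(\cU)=H^*(M)$ for every universal sheaf $\cU$. In particular, the K\"unneth components of $\ch(\cU)$ generate $H^*(M,\Q)$.
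\end{thm}

By Poincar\'e duality, the ring $H^*(M)$ is therefore determined by the integrals of tautological classes. If $B=\mathbb P^1$, all tautological classes have even degree, so $M$ has no odd cohomology over $\Z$.

Theorem \ref{thm:main} follows from a substitute for the diagonal formula. In Section \ref{sec:normal} we split $M\cong M_0\times\Pic^0(B)$ and normalize a universal sheaf $\cE$ on $M_0\times X$. Put $m=\dim M_0$ and $\chi=\chi(\cO_X)$. Let $\cE_1,\cE_2$ be the two pullbacks of $\cE$ to $M_0\times M_0\times X$. For a line bundle $N$ on $B$, set
\[
W_N=R(\pr_{M_0\times M_0})_*\,R\mathcal Hom(\cE_1,\cE_2\otimes\pi^*N).
\]

\begin{thm}\label{thm:unipotent}
If $\deg N\geq 2g+\chi$, then $c_m(-W_N)-[\Delta]\in H^{2m}(M_0\times M_0)$ is nilpotent under composition of correspondences.
\end{thm}

The nilpotent term can be nonzero; see Remark \ref{rem:example}. Since the inverse of a unipotent algebraic correspondence is algebraic, we also obtain the following.

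\begin{corollary}\label{cor:motive}
The rational homological motive of $M$ is a direct summand of a finite sum of Tate twists of motives of powers of $X$. Hence $M$ satisfies the Lefschetz standard conjecture. If the Hodge conjecture holds for all powers of $X$, it holds for $M$.
\end{corollary}

Tautological generation was proved by Ellingsrud and Str{\o}mme for $\mathbb P^2$ \cite{ES}, by Beauville for rational and ruled surfaces \cite{Be}, and by Markman for symplectic surfaces \cite{Ma1} and, integrally, for Poisson surfaces \cite{Ma2}. A recent generalization of Markman's theorem, again on symplectic surfaces, appears in \cite{DHKSV}. Li, Qin and Wang proved generation over $\Q$ for Hilbert schemes of points on any surface \cite{LQW}. The spaces $M$ above are birational to products of Picard varieties and Hilbert schemes \cite{Fr,Br,Yo}, and isomorphic to them in a restricted numerical range \cite{Br}. A birational map does not by itself transport generators of cohomology. As far as we know, for $r\geq2$ and Kodaira dimension one, generation was previously available only through such an isomorphism.

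The proof of Theorem \ref{thm:unipotent} has three steps.
\begin{enumerate}
\item Twisting by $N$ removes $\Ext^2$. The class $c_m(-W_N)$ then comes from the virtual class of the space of nonzero maps $E\to F\otimes\pi^*N$. The maps given by sections of $N$ contribute exactly $[\Delta]$.
\item Germs of canonical forms act on the cokernel of any such map, and this gives cosections of the obstruction sheaf. They confine all other contributions to maps that alter $E$ only over a countable subset of $B$. This subset can be chosen to avoid any given countable set.
\item Each of these other contributions requires $E$ to be degenerate somewhere over that subset. A sheaf in $M$ has a bounded number of degenerate fibers, so a long composition vanishes.
\end{enumerate}
Extracting generators from a Chern class on $M\times M$ is the method of \cite{ES,Be,Ma1,Ma2}. Virtual classes of degeneracy loci as in step (1) are studied in \cite{GT}, and localization by cosections is due to Kiem and Li \cite{KL}. For Hilbert schemes, Carlsson and Okounkov identified twisted Ext classes with vertex operators \cite{CO}. What we add is the particular family of cosections in step (2) and its use to prove unipotence without computing the operator.

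We make no claim for fibrations with multiple fibers or without singular fibers. Step (2) uses smooth sections, so the argument does not give nilpotence in the Chow ring.

\section{Topology of Correspondences and Cones}

\subsection{Supports and Unipotence}
Let $Z$ be a smooth projective variety of dimension $m$. Composition of correspondences makes $H^{2m}(Z\times Z)$ a ring with unit $[\Delta]$, and this ring acts on $H^*(Z)$. We say that a cohomology class is \emph{supported} on a closed subset, in the classical topology, if it restricts to zero on the complement.

\begin{lemma}\label{lem:nilpotent}
Suppose $\Theta\in H^{2m}(Z\times Z)$ is supported on each of the closed sets $A_1,\dots,A_\ell$. Suppose there is no sequence $x_1,\dots,x_{\ell+1}$ in $Z$ with $(x_i,x_{i+1})\in A_i$ for all $i$. Then $\Theta^{\circ \ell}=0$.
\end{lemma}
\begin{proof}
The class $\Theta^{\circ\ell}$ is a pushforward of $\prod_i\pr_{i,i+1}^*\Theta\in H^*(Z^{\ell+1})$. The $i$th factor lifts to cohomology relative to the complement of $\pr_{i,i+1}^{-1}(A_i)$. These open complements cover $Z^{\ell+1}$, so the product is zero.
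\end{proof}

\begin{lemma}\label{lem:span}
If $T=\sum_i a_i\boxtimes b_i$ is an invertible correspondence, then the $a_i$ span $H^*(Z)$, and $H^*(Z)$ is torsion-free.
\end{lemma}
\begin{proof}
The operator $\gamma\mapsto \pr_{1*}(T\cup\pr_2^*\gamma)=\sum_i\pm\big(\int b_i\cup\gamma\big)a_i$ is bijective. Its image lies in the span of the $a_i$, and its kernel contains all torsion classes.
\end{proof}

\subsection{Localization by Cosections}
Let $Y$ be a smooth projective variety, $V$ a vector bundle on $Y$, and $s$ a section with zero scheme $P$. The normal cone $C$ of $P$ in $Y$ embeds in $V|_P$. The class $0^![C]\in A_*(P)$ pushes forward to $c_{\rk V}(V)\cap[Y]$ \cite[\S14.1]{Fu}. Differentiating $s$ gives a map $ds\colon T_Y|_P\to V|_P$. A \emph{cosection} over an open subscheme $U\subseteq P$ is a homomorphism $\sigma\colon V|_U\to\cO_U$ with $\sigma\circ ds=0$.

\begin{lemma}[Kiem--Li \cite{KL}]\label{lem:KL}
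A cosection over $U$ vanishes at every closed point of $C|_U$.
\end{lemma}
\begin{proof}
Let $0\neq v\in C_p$. Then $[v]$ lies on the exceptional divisor of the blowup of $Y$ along $P$. Choose an arc through $[v]$ not contained in that divisor, and let $\gamma(t)$ be its image in $Y$. In a trivialization of $V$ we have $s(\gamma(t))=t^kv(t)$, where $k\geq1$ and $v(0)$ spans $\C v$. Modulo $t^k$, the arc $\gamma$ lies in $U$ and $ds(\gamma')=kt^{k-1}v(0)$. Applying $\sigma$ gives $\sigma_p(v(0))=0$.
\end{proof}

An irreducible component $C'$ of $C$ is stable under scaling, so its image in $P$ is closed. We call this image the \emph{base} of $C'$.

\begin{prop}\label{prop:localize}
Let $C'$ be a component of $C$, with base $P'$. Let $\sigma$ be a continuous section of $V^\vee|_P$ that vanishes on $C'$. Let $u_1,\dots,u_k$ be continuous sections of a line bundle $H$ on $P$, and let $q\colon P\to Z$ be a morphism to a smooth projective variety. Then the cohomology class of $q_*\big(c_1(H)^k\cap0^![C']\big)$ is supported on the compact set
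\[
q\big(\{p\in P'\mid \sigma_p=0,\ u_1(p)=\dots=u_k(p)=0\}\big).
\]
\end{prop}
\begin{proof}
Let $\widetilde C$ be a resolution of the closure of $C'$ in the bundle of lines $\mathbb P(V|_P\oplus\cO)$. Let $\Xi$ be the pullback to $\widetilde C$ of the universal quotient bundle. By \cite[Proposition 3.3]{Fu}, our class is the pushforward to $Z$ of the Euler class of $\Xi\oplus H^{\oplus k}$.

Using a hermitian metric, choose a continuous section $\tau$ of $V|_P$ with $\sigma(\tau)=\|\sigma\|^2$. The image of $(\tau,1)$ is a section of $\Xi$. If it vanishes at a point over $p$, then $\tau(p)\in C'$, and therefore $\sigma_p=0$. Together with the $u_i$, it gives a section of $\Xi\oplus H^{\oplus k}$ whose zeros map into the displayed set. The Euler class vanishes away from these zeros, and proper pushforward commutes with restriction to open subsets of $Z$.
\end{proof}

\section{Sheaves on Elliptic Surfaces}

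Hypotheses (1)--(3) of the introduction are in force from now on. We write $\pi$ also for its base changes $S\times X\to S\times B$.

\subsection{The Surface and the Moduli Space}
Since $\pi$ has a singular fiber and no multiple fibers, $\chi\geq1$. The canonical bundle formula gives
\begin{equation}\label{eq:canonical}
K_X=\pi^*L,\qquad \deg L=2g-2+\chi,\qquad p_g=h^0(B,L)=g-1+\chi .
\end{equation}
Moreover $\pi$ induces isomorphisms $\Pic^0(B)\cong\Pic^0(X)$ and $\pi_1(X)\cong\pi_1(B)$. In particular $H^*(X)$ is torsion-free. For these facts see \cite[Chapters I and II]{FM}.

We use the following result, which is classical for $r=1$.

\begin{thm}[{Friedman \cite{Fr}, Bridgeland \cite[Theorem 1.1 and \S7]{Br}}]\label{thm:FB}
There is a polarization for which a torsion-free sheaf with invariants $(r,c_1,c_2)$ is slope semistable if and only if it is slope stable, if and only if its restriction to a general fiber is stable. The resulting moduli space $M$ is fine. It is a smooth irreducible projective variety of dimension $m+g$, where
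\[
m=2rc_2-(r-1)c_1^2-(r^2-1)\chi .
\]
\end{thm}

For $E,F\in M$ and any line bundle $N$ on $B$, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(E,F\otimes\pi^*N)=\chi-m .
\end{equation}

\begin{lemma}\label{lem:maps}
Let $E,F\in M$, and let $N$ be a line bundle on $B$.
\begin{enumerate}
\item A nonzero map $E\to F\otimes\pi^*N$ is injective, and its cokernel is supported on finitely many fibers. If such a map exists, then $\deg N\geq0$.
\item $\Hom(E,E\otimes\pi^*N)=H^0(B,N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On a general fiber we have a nonzero map of stable bundles of equal slope, hence an isomorphism. The first claim follows because $E$ is torsion-free. The cokernel has first Chern class $r\deg(N)f$, which must be effective or zero.

(2) The sheaf $\pi_*\mathcal End(E)$ is a torsion-free coherent $\cO_B$-algebra of rank one. As $B$ is normal, it equals $\cO_B$.
\end{proof}

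\subsection{Normalizing the Universal Sheaf}\label{sec:normal}
Fix $E_*\in M$ and integers $a,b$ with $ar+bd=1$. Let $\cF$ be a flat family of sheaves in $M$ over a scheme $S$. Since $\Pic^0(X)=\Pic^0(B)$, the line bundle $\det\cF\otimes(\det E_*)^{-1}$ is pulled back from $S\times B$. Define a line bundle on $S\times B$ by
\begin{equation}\label{eq:lambda}
\lambda(\cF)=\pi_*\big(\det\cF\otimes(\det E_*)^{-1}\big)^{\otimes a}\otimes(\det R\pi_*\cF)^{\otimes b}.
\end{equation}
The complex $R\pi_*\cF$ has rank $d$. Hence, for every line bundle $\mathcal N$ on $S\times B$,
\begin{equation}\label{eq:weight}
\lambda(\cF\otimes\pi^*\mathcal N)\cong\lambda(\cF)\otimes\mathcal N .
\end{equation}
The construction is local on $S\times B$: an isomorphism of two families over $\pi^{-1}(\Omega)$, for $\Omega\subseteq S\times B$ open, identifies their line bundles $\lambda$ over $\Omega$.

Put $\lambda_*=\lambda(E_*)$. Let $M_0$ be the fiber over the origin of the morphism
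\[
M\to\Pic^0(B),\qquad E\mapsto\lambda(E)\otimes\lambda_*^{-1}.
\]
By \eqref{eq:weight}, tensor product gives an isomorphism $M_0\times\Pic^0(B)\cong M$. Thus $M_0$ is smooth, projective and irreducible of dimension $m$. By \eqref{eq:weight} and the seesaw principle, there is a universal sheaf $\cE$ on $M_0\times X$, unique up to isomorphism, with
\begin{equation}\label{eq:normal}
\lambda(\cE)\cong\pr_B^*\lambda_* .
\end{equation}

\subsection{Degenerate Fibers}
For $E\in M$, let $J(E)\subset B$ be the set of points $x$ such that the fiber $X_x$ is singular or $E_x:=E|_{X_x}$ is not a stable vector bundle. A universal sheaf is flat over $M\times B$, and stability is an open condition. So the set $\{(E,x)\mid x\in J(E)\}$ is closed in $M\times B$ and finite over $M$. Consequently
\begin{equation}\label{eq:bounded}
\max_{E\in M}\#J(E)<\infty .
\end{equation}
Away from the fibers over $J(E)$, the sheaf $E$ is locally free.

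\begin{lemma}\label{lem:rigid}
Let $E,F\in M_0$, and let $\psi\colon E\to F\otimes\pi^*N$ be nonzero, with cokernel $Q$. If $\pi(\supp Q)\cap J(E)=\emptyset$, then $F\cong E$ and $\psi$ is multiplication by a section of $N$.
\end{lemma}
\begin{proof}
For a sheaf $A$ supported on finitely many smooth fibers, write $c_1(A)=n(A)f$ and put $\delta(A)=r\chi(A)-d\,n(A)$. This function is additive. If $x\notin J(E)$, stability gives $\delta(A)\leq0$ for every subsheaf $A\subseteq E_x$, with equality only for $A=0$ and $A=E_x$. We also have $\ch(Q)=\deg(N)\ch(E_x)$, so $\delta(Q)=0$.

Write $E(D)=E\otimes\pi^*\cO_B(D)$, and let $S$ be the reduced divisor $\pi(\supp Q)$. Through $\psi$ we have $E\subseteq F\otimes\pi^*N\subseteq E(kS)$ for some $k$. Thus $Q=\bigoplus_{x\in S}Q^x$ with $Q^x\subseteq E(kx)/E$. Filter $Q^x$ by its intersections with the sheaves $E(ix)/E$. The graded pieces $Q^x_i$ are subsheaves of $E(ix)/E((i-1)x)\cong E_x$. Since their values of $\delta$ sum to zero, each is $0$ or all of $E_x$.

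Multiplication by a local parameter at $x$ embeds $Q^x_{i+1}$ in $Q^x_i$ for $i\geq 1$. Hence $Q^x=E(n_xx)/E$ for some $n_x$. In other words, $F\otimes\pi^*N\cong E(D)$ with $D=\sum n_xx$. Applying $\lambda$ gives $N\cong\cO_B(D)$, so $F\cong E$. Now use Lemma \ref{lem:maps}(2).
\end{proof}

\subsection{Tautological Classes}\label{sec:taut}
We follow the definition in \cite{Ma2}. The topological $K$-group $K^*(X)=K^0(X)\oplus K^1(X)$ is free, because $H^*(X)$ is. Choose a homogeneous basis $x_i$. By the K\"unneth theorem \cite{At}, we can write
\[
[\cU]=\sum_i e_i\boxtimes x_i,\qquad e_i\in K^*(M).
\]
Each even $e_i$ is pulled back from a Grassmannian, as the tautological bundle plus a trivial class. Each odd $e_i$ is pulled back from the canonical class on a unitary group. Its Chern classes are, by definition, the pullbacks of the exterior generators of the cohomology of that group.

Let $\mathfrak B$ be the product of these Grassmannians and unitary groups, and let $\kappa\colon M\to\mathfrak B$ be the resulting map. Then $H^*(\mathfrak B)$ is torsion-free, $[\cU]$ is pulled back from $K^0(\mathfrak B\times X)$, and the ring generated by the Chern classes of the $e_i$ is
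\[
R(\cU)=\kappa^*H^*(\mathfrak B).
\]
We define $R(\cE)\subseteq H^*(M_0)$ in the same way.

\section{A Space of Maps over $M_0\times M_0$}\label{sec:maps}

Fix an integer $j\geq2g+\chi$ and a line bundle $N$ of degree $j$ on $B$. Then $N$ is base point free, $H^1(B,N)=0$, and $j>\deg L$.

\subsection{The Degeneracy Scheme}
By Serre duality and Lemma \ref{lem:maps}(1),
\[
\Ext^2(E,F\otimes\pi^*N)=\Hom\big(F,E\otimes\pi^*(L\otimes N^{-1})\big)^*=0
\]
for all $E,F\in M_0$. So $W_N$ is represented by a complex of vector bundles $V^0\to V^1$. By \eqref{eq:RR}, $\rk V^0-\rk V^1=\chi-m$.

Let $q\colon Y=\mathbb P(V^0)\to M_0\times M_0$ be the bundle of lines, and put $h=c_1(\cO(1))$. The composite $\cO(-1)\to q^*V^0\to q^*V^1$ is a section $s$ of $V:=q^*V^1\otimes\cO(1)$. Let $P$ be its zero scheme and $C\subseteq V|_P$ the normal cone. We have $\dim Y-\rk V=m+\chi-1$. The usual formula for pushforwards from a projective bundle gives $q_*(h^i\,c_{\rk V}(V))=c_{m-\chi+1+i}(V^1-V^0)$. In particular,
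\begin{equation}\label{eq:push}
c_m(-W_N)=q_*\big(h^{\chi-1}\cap0^![C]\big).
\end{equation}

Write $\cF=\cE_2\otimes\pi^*N\otimes\cO(1)$ on $Y\times X$. The points of $P$ are the triples $(E,F,[\psi])$ with $0\neq\psi\in\Hom(E,F\otimes\pi^*N)$. By Lemma \ref{lem:maps}(1), the universal map is injective on every fiber of $P\times X\to P$. We therefore have an exact sequence of $P$-flat sheaves
\begin{equation}\label{eq:universal}
0\longrightarrow\cE_1\xrightarrow{\ \psi\ }\cF\longrightarrow\cQ\longrightarrow0
\end{equation}
on $P\times X$.

We need a description of $ds$. For an affine open subscheme $U\subseteq P$, there is a surjection
\begin{equation}\label{eq:surj}
H^0(U,V)\longrightarrow\Ext^1_{U\times X}(\cE_1,\cF).
\end{equation}
A section $\xi$ of $T_Y|_U$ is a morphism $U\times\operatorname{Spec}\C[\epsilon]\to Y$ extending the inclusion. Pulling back $\cE_1$ and $\cF$ gives first-order deformations, with classes $\theta_1\in\Ext^1_{U\times X}(\cE_1,\cE_1)$ and $\theta_2\in\Ext^1_{U\times X}(\cF,\cF)$. The section $s$ pulls back to $\epsilon\,ds(\xi)$. So the image of $ds(\xi)$ under \eqref{eq:surj} is the obstruction to extending $\psi$ to these deformations. Up to sign, this obstruction is
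\begin{equation}\label{eq:ds}
\theta_2\circ\psi-\psi\circ\theta_1 .
\end{equation}
The same description holds at a closed point of $P$.

\subsection{The Support of the Cokernel}
Write $B^{(n)}$ for the variety of effective divisors of degree $n$ on $B$.

\begin{lemma}\label{lem:support}
There are an integer $n\geq1$ and a relative effective divisor $\cG\subset P\times B$ of degree $n$, with fibers $G_p$, such that:
\begin{enumerate}
\item the ideal of $\cG$ annihilates $\cQ$, and $\supp G_p=\pi(\supp\cQ_p)$ for all $p\in P$;
\item for each $p\in P$, the bundle $N$ is trivial on $B\smallsetminus\supp G_p$;
\item for each $z\in B$, the bundle $\cO(1)$ is trivial on $\{p\in P\mid z\notin\supp G_p\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be a high power of an ample line bundle on $X$, and put $\mathcal T=\pi_*(\cQ\otimes A)$. We may assume that the higher direct images vanish and that $\pi^*\mathcal T\to\cQ\otimes A$ is surjective. Then $\mathcal T$ is flat over $P$, and its formation commutes with base change in $P$. Each $\mathcal T_p$ is a torsion sheaf on $B$ with support $\pi(\supp\cQ_p)$. Its length $n=\chi(\cQ_p\otimes A)$ is independent of $p$, and $n\geq1$ because $j>0$ forces $\cQ_p\neq0$.

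Such a family has a two-term resolution by vector bundles of equal rank. Let $\cG$ be the zero scheme of the determinant of this resolution. Its ideal annihilates $\mathcal T$, and hence $\cQ$. This proves (1).

Over $\Omega=(P\times B)\smallsetminus\cG$ the map $\psi$ is an isomorphism, so $\lambda(\cE_1)|_\Omega\cong\lambda(\cF)|_\Omega$. By \eqref{eq:weight} and \eqref{eq:normal}, the bundle $\cO(1)\boxtimes N$ is trivial on $\Omega$. Restriction to $\{p\}\times B$ gives (2), and restriction to $P\times\{z\}$ gives (3).
\end{proof}

Let $\rho\colon P\to B^{(n)}$ be the morphism defined by $\cG$.

\subsection{The Scalar Component}
Multiplication by sections of $N$ defines a closed subvariety
\[
\Psc\cong M_0\times|N|\subseteq P
\]
lying over the diagonal. On it, $\cO(1)$ is the hyperplane bundle of $|N|$. Consider also the open subscheme
\[
P^\circ=\{p=(E,F,[\psi])\in P\mid \supp G_p\cap J(E)=\emptyset\}.
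\]
By Lemma \ref{lem:rigid}, $P^\circ$ is contained in $\Psc$ as a set. It is dense in $\Psc$ because $N$ is base point free.

\begin{prop}\label{prop:scalar}
Let $C_\alpha$ be the components of $C$ whose bases are disjoint from $P^\circ$, and let $m_\alpha$ be their multiplicities. Then
\[
c_m(-W_N)-[\Delta]=\sum_\alpha m_\alpha\,q_*\big(h^{\chi-1}\cap0^![C_\alpha]\big).
\]
\end{prop}
\begin{proof}
Put $e=h^1(X,\pi^*N)$. Since $h^2(X,\pi^*N)=0$ and $\chi(\pi^*N)=\chi$, we have $\dim|N|=\chi-1+e$. On $\Psc$, composing \eqref{eq:surj} with the trace gives a surjection
\[
V|_{\Psc}\longrightarrow H^1(X,\pi^*N)\otimes\cO(1).
\]
Let $V'$ be its kernel, a subbundle of corank $e$. We claim that $\operatorname{im}(ds_p)=V'_p$ for every $p\in P^\circ$.

Write $p=(E,E,[w])$ with $w\in H^0(B,N)$. The vectors tangent to the fiber of $q$ map onto the image of $V^0\to V^1$. By \eqref{eq:ds}, it therefore suffices to show that
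\begin{equation}\label{eq:claim}
w\cdot T_EM_0=\Ext^1(E,E\otimes\pi^*N)_0 ,
\end{equation}
where the subscript denotes the trace-free part. Inside $\Ext^1(E,E)$, both $T_EM_0$ and $\Ext^1(E,E)_0$ are complements to $H^1(\cO_X)=H^1(\cO_B)$. Multiplication by $w$ kills this last subspace, since $H^1(B,N)=0$. Hence $w\cdot T_EM_0=w\cdot\Ext^1(E,E)_0$.

For a stable bundle on a smooth curve of genus one, the sheaf of trace-free endomorphisms has no cohomology. So the complex $R\pi_*R\mathcal Hom(E,E)_0$ is supported on $J(E)$. As $w$ does not vanish on $J(E)$, multiplication by $w$ is a quasi-isomorphism from this complex to its twist by $N$. Taking hypercohomology proves \eqref{eq:claim}.

It follows that $\dim T_pP=m+\chi-1+e=\dim\Psc$. Thus $P^\circ$ is an open subscheme of the smooth variety $\Psc$, and $C|_{P^\circ}=V'|_{P^\circ}$. Taking closures gives
\[
[C]=[V']+\sum_\alpha m_\alpha[C_\alpha].
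\]
Finally, $0^![V']=h^e\cap[\Psc]$ and $q_*(h^{\chi-1+e}\cap[\Psc])=[\Delta]$. Substitute these into \eqref{eq:push}.
\end{proof}

\subsection{Cosections from Canonical Forms}
Let $L^{[n]}$ be the vector bundle on $B^{(n)}$ with fiber $H^0(G,L|_G)$ at $G$.

\begin{prop}\label{prop:cosection}
There is a homomorphism $\rho^*L^{[n]}\to V^\vee|_P$, written $\phi\mapsto\sigma_\phi$, with the following properties for every $p\in P$ and $\phi\in H^0(G_p,L|_{G_p})$.
\begin{enumerate}
\item The functional $\sigma_\phi$ vanishes on $C_p$.
\item If $\sigma_\phi=0$, then some $\omega\in H^0(B,L)$ satisfies $\omega(x)=\phi(x)$ for all $x\in\supp G_p$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U\subseteq P$ be an affine open subscheme and $\phi$ a section of $\rho^*L^{[n]}$ over $U$. By \eqref{eq:canonical} and Lemma \ref{lem:support}(1), multiplication by $\phi$ is a well-defined map $\cQ\to\cQ\otimes K_X$ on $U\times X$. Using the connecting map of \eqref{eq:universal}, form the composite
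\[
\eta_\phi\colon\ \cF\longrightarrow\cQ\xrightarrow{\ \phi\ }\cQ\otimes K_X\longrightarrow\cE_1\otimes K_X[1].
\]
For $o\in\Ext^1_{U\times X}(\cE_1,\cF)$, set
\[
\sigma_\phi(o)=\tr(\eta_\phi\circ o)\in H^2(U\times X,K_X)=H^0(U,\cO_U).
\]
Through \eqref{eq:surj}, this is a functional on $V|_U$. The construction is linear in $\phi$ and commutes with base change, so it defines the required homomorphism.

Consecutive maps in the triangle of \eqref{eq:universal} compose to zero. Hence $\eta_\phi\circ\psi=0$ and $\psi\circ\eta_\phi=0$. The first identity shows that $\sigma_\phi$ kills $\psi\circ\theta_1$. The second, with cyclicity of the trace, shows that it kills $\theta_2\circ\psi$. By \eqref{eq:ds}, $\sigma_\phi$ is a cosection. Every element of a fiber of $\rho^*L^{[n]}$ extends to a local section, so (1) follows from Lemma \ref{lem:KL}.

For (2), suppose that $\sigma_\phi=0$ at $p$. By Serre duality, $\eta_\phi=0$ in $\Ext^1(\cF_p,\cE_{1,p}\otimes K_X)$. Thus the composite $\cF_p\to\cQ_p\to\cQ_p\otimes K_X$ lifts to a map $\cF_p\to\cF_p\otimes K_X$. By Lemma \ref{lem:maps}(2), the lift is multiplication by some $\omega\in H^0(B,L)$. So $\phi-\omega$ annihilates $\cQ_p$. It must then vanish at every point of $\pi(\supp\cQ_p)=\supp G_p$.
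\end{proof}

\section{General Position on the Base Curve}

The next proposition is a dimension count. Condition (a) leaves $p_g$ complex parameters, while (b) and (c) impose $\chi-1$ and $g$ conditions. These numbers balance by \eqref{eq:canonical}. Finite sets count as countable.

\begin{prop}\label{prop:general}
Let $\Sigma\subset B$ be countable. There exist $C^\infty$ sections $\phi_n$ of $L^{[n]}$ for all $n\geq1$, points $z_1,\dots,z_{\chi-1}\in B$, a line bundle $N\in\Pic^j(B)$, and a countable set $\Sigma'\subset B\smallsetminus\Sigma$ with the following property. Suppose that $n\geq 1$ and that $G\in B^{(n)}$ satisfies:
\begin{enumerate}
\item[(a)] some $\omega\in H^0(B,L)$ agrees with $\phi_n(G)$ at every point of $\supp G$;
\item[(b)] $z_1,\dots,z_{\chi-1}\in\supp G$;
\item[(c)] $N$ is trivial on $B\smallsetminus\supp G$.
\end{enumerate}
Then $\supp G\subseteq\Sigma'$.
\end{prop}
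\begin{proof}
Let $\mu=(\mu_1,\dots,\mu_k)$ be a tuple of positive integers with sum $n$. Let $\operatorname{Conf}_k\subseteq B^k$ be the set of tuples $\mathbf x=(x_1,\dots,x_k)$ of distinct points, and put $G(\mathbf x)=\sum\mu_ix_i$. A smooth section $\phi$ of $L^{[n]}$ defines a section
\begin{equation}\label{eq:evaluation}
(\mathbf x,\omega)\longmapsto\big(\phi(G(\mathbf x))(x_i)-\omega(x_i)\big)_{i=1}^k
\end{equation}
of the rank $k$ complex bundle $\bigoplus_iL_{x_i}$ on $\operatorname{Conf}_k\times H^0(B,L)$.

Choose a finite-dimensional space of smooth sections that spans every fiber of $L^{[n]}$. The evaluation map $H^0(G(\mathbf x),L)\to\bigoplus_i L_{x_i}$ is surjective. By parametric transversality, for almost every $\phi$ in this space the section \eqref{eq:evaluation} is transverse to zero. The same holds for its restriction to each submanifold $\{x_i=y\}$ with $y\in\Sigma$. There are countably many such requirements, so we can choose $\phi_n$ satisfying them for all $\mu$ with sum $n$.

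The zero set $Z_\mu$ of \eqref{eq:evaluation} is then a manifold of real dimension $2p_g$, possibly empty. Each subset $Z_{\mu,i,y}=Z_\mu\cap\{x_i=y\}$, for $y\in\Sigma$, is empty or a manifold of real dimension $2p_g-2$.

For every map $\iota\colon\{1,\dots,\chi-1\}\to\{1,\dots,k\}$ and every $\nu\in\Z^k$ with sum $j$, consider the smooth map
\begin{align*}
\Phi_{\mu,\iota,\nu}\colon Z_\mu&\longrightarrow B^{\chi-1}\times\Pic^j(B),\\
(\mathbf x,\omega)&\longmapsto\Big(x_{\iota(1)},\dots,x_{\iota(\chi-1)},\ \cO_B\big(\textstyle\sum_i\nu_ix_i\big)\Big).
\end{align*}
The target has real dimension $2(\chi-1+g)=2p_g$, and there are countably many of these maps. By Sard's theorem, we can choose a common regular value $(z_1,\dots,z_{\chi-1},N)$ outside the images of all the sets $Z_{\mu,i,y}$. Its preimages are zero-dimensional manifolds, hence countable.

Let $\Sigma'$ be the set of all coordinates $x_i$ of all points in these preimages. It is countable and disjoint from $\Sigma$. Condition (c) says that $N$ is represented by a divisor supported on $\supp G$. So every $G$ satisfying (a)--(c) comes from a point in one of the preimages.
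\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:unipotent} and Corollary \ref{cor:motive}}

\begin{proof}[Proof of Theorem \ref{thm:unipotent}]
Fix $j\geq2g+\chi$. Since $\Pic^j(B)$ is connected, the cohomology class $\Theta=c_m(-W_N)-[\Delta]$ is the same for all $N$ of degree $j$.

Let $\Sigma\subset B$ be countable, and choose $\phi_n$, $z_i$, $N$ and $\Sigma'$ as in Proposition \ref{prop:general}. We claim that $\Theta$ is supported on a compact set of pairs $(E,F)$ satisfying
\begin{equation}\label{eq:pairs}
J(E)\cap\Sigma'\neq\emptyset,\qquad J(E)\smallsetminus\Sigma'=J(F)\smallsetminus\Sigma' .
\end{equation}

Apply Section \ref{sec:maps} to this $N$, with $n$ as in Lemma \ref{lem:support}. Put $\sigma_p=\sigma_{\phi_n(G_p)}$. This is a continuous section of $V^\vee|_P$, and it vanishes on $C$ by Proposition \ref{prop:cosection}(1).

For each $i$, Lemma \ref{lem:support}(3) gives a section of $\cO(1)$ of unit length over the open set $\{p\mid z_i\notin\supp G_p\}$. Multiply it by a continuous function on $P$ that vanishes exactly on the complement, and extend by zero. We obtain a continuous section $u_i$ that vanishes exactly where $z_i\in\supp G_p$.

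By Propositions \ref{prop:localize} and \ref{prop:scalar}, $\Theta$ is supported on the image under $q$ of the compact set
\[
\{p\in P\smallsetminus P^\circ\mid\sigma_p=0,\ u_1(p)=\dots=u_{\chi-1}(p)=0\}.
\]
Let $p=(E,F,[\psi])$ lie in this set. Then $G_p$ satisfies (a) by Proposition \ref{prop:cosection}(2), (b) by the choice of the $u_i$, and (c) by Lemma \ref{lem:support}(2). Hence $\supp G_p\subseteq\Sigma'$. Since $p\notin P^\circ$, the set $J(E)$ meets $\supp G_p$. Over the complement of $\supp G_p$ the map $\psi$ is an isomorphism, so $J(E)$ and $J(F)$ agree there. This proves the claim.

Using \eqref{eq:bounded}, choose $\ell>\max_E\#J(E)$. Apply the claim $\ell$ times, each time taking $\Sigma$ to be the union of the sets already produced. We obtain pairwise disjoint sets $\Sigma_1,\dots,\Sigma_\ell$ and compact supports $A_1,\dots,A_\ell$ for $\Theta$, where the pairs in $A_i$ satisfy \eqref{eq:pairs} with $\Sigma'=\Sigma_i$.

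Suppose that $(E_i,E_{i+1})\in A_i$ for $i=1,\dots,\ell$. The first $i-1$ steps do not change the part of $J$ lying in $\Sigma_i$. Therefore
\[
J(E_1)\cap\Sigma_i=J(E_i)\cap\Sigma_i\neq\emptyset\qquad(1\leq i\leq\ell).
\]
This gives $\#J(E_1)\geq\ell$, a contradiction. Lemma \ref{lem:nilpotent} now shows that $\Theta^{\circ\ell}=0$.
\end{proof}

\begin{remark}\label{rem:example}
Take $r=1$, $c_1=0$, $c_2=1$ and $(a,b)=(1,0)$, with $E_*$ an ideal sheaf. Then $M_0=X$ and $\cE$ is the ideal of the diagonal. Expanding $[\cE]=[\cO]-[\cO_\Delta]$ gives
\[
c_2(-W_N)=[\Delta]+j(j-\deg L)\,f\boxtimes f .
\]
The second term is nonzero. Its square as a correspondence vanishes because $f\cdot f=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:unipotent}, $T=c_m(-W_N)$ is an invertible correspondence. We pass from this Chern class to integral generators as in \cite{Ma2}, using classifying spaces in place of explicit formulas as in \cite[\S2]{MN}.

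Let $\kappa_0\colon M_0\to\mathfrak B_0$ be the map of Section \ref{sec:taut} for $\cE$. Algebraic and topological $K$-theoretic pushforward along $X$ agree \cite{BFM}. Hence the topological class of $W_N$ is pulled back from $\mathfrak B_0\times\mathfrak B_0$, and so is $T$. Since $H^*(\mathfrak B_0)$ is torsion-free, the K\"unneth formula gives $T=\sum a_i\boxtimes b_i$ with $a_i,b_i\in R(\cE)$. By Lemma \ref{lem:span}, $H^*(M_0)$ is torsion-free and equals $R(\cE)$. It follows that
\[
H^*(M)=H^*(M_0)\otimes H^*(\Pic^0(B))
\]
is torsion-free.

Now let $\cU$ be any universal sheaf, with associated map $\kappa\colon M\to\mathfrak B$. Formula \eqref{eq:lambda} shows that the topological line bundle $\pi^*\lambda(\cU)$ is pulled back from $\mathfrak B\times X$. By \eqref{eq:weight} and \eqref{eq:normal}, the pullback of $\cE$ to $M\times X$ is
\[
\cU\otimes\pi^*\big(\lambda(\cU)^{-1}\otimes\lambda_*\big).
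\]
Its class is therefore pulled back from $\mathfrak B\times X$, and its K\"unneth factors are pulled back from $\mathfrak B$. Thus $R(\cU)$ contains $H^*(M_0)$.

Finally, $\lambda(\cU)\otimes\lambda_*^{-1}$ is the pullback of a Poincar\'e bundle on $\Pic^0(B)\times B$, up to a line bundle from $M$. Since $H^1(X)=H^1(B)$, the K\"unneth components of $c_1(\pi^*\lambda(\cU))$ in degree one span $H^1(\Pic^0(B))$. These classes lie in $R(\cU)$ and generate $H^*(\Pic^0(B))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:motive}]
We use the factorization argument of \cite{Ar,Bu}. By Grothendieck--Riemann--Roch, each $\ch_i(W_N)$ is a sum of composites of algebraic correspondences from $M_0$ to $X$ and from $X$ to $M_0$. A cup product of $k$ such classes is a sum of composites through $X^k$. Hence $T=c_m(-W_N)$ factors through a finite sum of Tate twists of motives of powers of $X$.

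The inverse $T^{-1}=\sum_{i\geq0}([\Delta]-T)^{\circ i}$ is a finite sum of algebraic classes. So the identity of the homological motive of $M_0$ factors in the same way. The motive of $\Pic^0(B)$ is a summand of that of $X^g$, because $X^g$ surjects onto $\Pic^0(B)$. This proves the first assertion.

By \cite[\S4]{Ar}, a variety whose motive is such a summand inherits the Lefschetz standard conjecture, or the Hodge conjecture, whenever that conjecture holds for all powers of $X$. The Lefschetz standard conjecture holds for surfaces and is preserved by products \cite{Kl}.
\end{proof}

\end{document}
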